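# A Short Converse for Multiple-Input Multiple-Output Gaussian Broadcast Channels with Common and Confidential Messages

Claude

*Autonomous unpublished manuscript*

## Abstract

Ly, Liu and Liang determined the secrecy capacity region of the two-receiver multiple-input multiple-output (MIMO) Gaussian broadcast channel with one common and one confidential message. Their converse rests on an extremal entropy inequality for compound broadcast channels. This paper gives a short proof of the full theorem that needs only data processing and the classical entropy power inequality in its place. The common-rate bound at receiver 2 is shown to follow from the analysis of receiver 1, which is carried out by mixing its output with a suitable Gaussian vector. The argument applies directly to codes and to channel matrices of any size and rank.

## 1 Introduction

A transmitter with several antennas may have to send public and secret data at the same time. The standard model for this task is the multiple-input multiple-output (MIMO) Gaussian broadcast channel

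$$\mathbf Y_k[m]=\mathbf H_k\mathbf X[m]+\mathbf Z_k[m],\qquad k=1,2,\quad m=1,\dots,n. \tag{1}$$

Here $\mathbf H_k$ is an arbitrary real $r_k\times t$ matrix, and the noise vectors $\mathbf Z_k[m]$ are standard Gaussian and independent over time. For a given $\mathbf S\succeq0$, the input obeys the matrix power constraint

$$\frac1n\sum_{m=1}^n\mathbf X[m]\mathbf X^{\mathrm T}[m]\preceq\mathbf S. \tag{2}$$

A possibly stochastic encoder sends two independent uniform messages $W_0$ and $W_1$ at rates $R_0$ and $R_1$. Both receivers must decode $W_0$, and receiver 1 must decode $W_1$, with vanishing error probability. Secrecy is required in the sense of [1, 2]:

$$\frac1nI(W_1;\mathbf Y_2^n)\to0. \tag{3}$$

The closure of the set of achievable pairs $(R_0,R_1)$ is the *secrecy capacity region* $\mathcal C_s(\mathbf H_1,\mathbf H_2,\mathbf S)$.

For discrete memoryless channels, Csiszár and Körner [2] showed that this region is described by

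$$R_0\le\min_{k=1,2}I(U;Y_k),\qquad R_1\le I(V;Y_1|U)-I(V;Y_2|U) \tag{4}$$

over all chains $U\to V\to X\to(Y_1,Y_2)$. For the channel (1), the difficulty is to prove that Gaussian variables with $V=\mathbf X$ suffice. The wiretap case $R_0=0$ was solved by Khisti and Wornell [3] and Oggier and Hassibi [4] under a total power constraint. Liu and Shamai [5] solved it under (2), using the channel enhancement of Weingarten, Steinberg and Shamai [6].

Ly, Liu and Liang [7] then found the whole region. Their converse splits receiver 1 in two, enhances one copy, and proves a single-letter converse for the resulting three-receiver channel. That bound is evaluated with the extremal inequality of Weingarten et al. [8, Corollary 4], a separate result proved by a Fisher-information perturbation argument. These steps require invertible channel matrices, so a further approximation argument is needed for the general case.

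The theorem has since been recovered from more general results. Ekrem and Ulukus [9] and Liu, Liu, Poor and Shamai [10] allow two confidential messages, again using enhancement and the inequality of [8]. Goldfeld and Permuter [11] add a private message and use the Geng–Nair method [12], which requires factorizing nested concave envelopes and proving that maximizers exist and are Gaussian. Xu and Chen [13] prove related extremal inequalities along monotone paths. Khina, Kochman and Khisti [14] simplify achievability for two confidential messages with no common message.

The aim here is a converse that uses no compound extremal inequality, no optimization over distributions, no single-letterization and no approximation of the channel. The MIMO wiretap theorem is not assumed either.

Section 2 states the results and the ideas of the proof. Section 3 contains the main argument, for $\mathbf S=\mathbf I$. Section 4 removes this normalization by a change of variables and applies Fano's inequality. Section 5 works through an example.

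## 2 Main Results

Logarithms are natural. For $\mathbf B\succeq0$, write

$$f_k(\mathbf B)=\tfrac12\log\left|\mathbf I+\mathbf H_k\mathbf B\mathbf H_k^{\mathrm T}\right|,\qquad k=1,2.$$

**Theorem 1** ([7]). *For all $\mathbf H_1$, $\mathbf H_2$ and $\mathbf S\succeq0$, a nonnegative pair $(R_0,R_1)$ belongs to $\mathcal C_s(\mathbf H_1,\mathbf H_2,\mathbf S)$ if and only if there is a matrix $0\preceq\mathbf B\preceq\mathbf S$ with*

$$R_0\le\min_{k=1,2}\left[f_k(\mathbf S)-f_k(\mathbf B)\right],\qquad R_1\le f_1(\mathbf B)-f_2(\mathbf B). \tag{5}$$

Setting $R_0=0$ gives the wiretap theorem of [5]. The proof also covers a total power constraint.

**Corollary 2** ([7]). *If (2) is replaced by $\frac1n\sum_m\|\mathbf X[m]\|^2\le P$, the secrecy capacity region is the union of the regions in Theorem 1 over all $\mathbf S\succeq 0$ with $\mathrm{Tr}(\mathbf S)\le P$.*

Achievability is standard and is the same as in [7]. It uses the scheme behind (4) with $V=\mathbf X$ the sum of $U\sim\mathcal N(0,\mathbf S-\mathbf B)$ and an independent $\mathcal N(0,\mathbf B)$ vector. The Appendix recalls the details.

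Two observations shorten the converse. To our knowledge, they have not been used for this problem before.

1. *Only receiver 1 needs to constrain $\mathbf B$.* We choose one $\mathbf B$ that bounds the secrecy expression in (4) for every $V$. The choice $V=\mathbf X^n$ then gives the common-rate bound at receiver 2.

2. *Receiver 1 should be degraded before it is enhanced.* We mix its output with an independent Gaussian vector of the same entropy. The entropy power inequality bounds the resulting loss. What remains is a wiretap comparison, which data processing settles.

The other ingredients are borrowed. Matching an entropy and then applying the entropy power inequality is Bergmans' idea [15]. Using optimality conditions to build a channel on which that inequality is tight goes back to [6]. Receiver $b$ below is the enhancement of [5], written as an additional observation. The divergence comparison in Step 3 is a form of the worst-noise argument of [16].

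## 3 Normalized MIMO Gaussian Broadcast Channel

The following theorem holds at every blocklength and contains the converse.

**Theorem 3.** *Let $U$ take finitely many values, let $(U,\mathbf X^n)$ be independent of the noise in (1), and suppose that*

$$\mathbf K:=\frac1n\sum_{m=1}^nE\left[\mathbf X[m]\mathbf X^{\mathrm T}[m]\right]\preceq\mathbf S.$$

*Then there is a matrix $0\preceq\mathbf B\preceq\mathbf S$ such that*

$$I(U;\mathbf Y_k^n)\le n\left[f_k(\mathbf S)-f_k(\mathbf B)\right],\qquad k=1,2, \tag{6}$$

*and, for every $V$ with $(U,V,\mathbf X^n)$ independent of the noise,*

$$I(V;\mathbf Y_1^n|U)-I(V;\mathbf Y_2^n|U)\le n\left[f_1(\mathbf B)-f_2(\mathbf B)\right]. \tag{7}$$

*Proof for $\mathbf S=\mathbf I$.* Every output below has finite second moments and nonsingular Gaussian noise, so all the information quantities are finite. Put

$$\rho=\tfrac1nI(\mathbf X^n;\mathbf Y_1^n|U).$$

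It suffices to find $0\preceq\mathbf B\preceq\mathbf I$ with $f_1(\mathbf B)\le\rho$ such that (7) holds for every $V$. Indeed, taking $V=\mathbf X^n$ in (7) then gives

$$\tfrac1nI(\mathbf X^n;\mathbf Y_2^n|U)\ge\rho-f_1(\mathbf B)+f_2(\mathbf B)\ge f_2(\mathbf B).$$

Thus $I(\mathbf X^n;\mathbf Y_k^n|U)\ge nf_k(\mathbf B)$ for both $k$. Subtracting this from the Gaussian maximum-entropy bound $I(\mathbf X^n;\mathbf Y_k^n)\le nf_k(\mathbf S)$ yields (6).

**Step 1: Choose the covariance matrix.**

Let $\mathbf B$ maximize

$$\min\{f_1(\mathbf B),\rho\}-f_2(\mathbf B)$$

over $0\preceq\mathbf B\preceq\mathbf I$. We may assume $f_1(\mathbf B)\le\rho$. Otherwise, scale $\mathbf B$ down until $f_1(\mathbf B)=\rho$, which does not increase $f_2(\mathbf B)$.

The gradient of $f_k$ at $\mathbf B$ is $\frac12\mathbf G_k^{\mathrm T}\mathbf G_k$, where

$$\mathbf G_k=(\mathbf I+\mathbf H_k\mathbf B\mathbf H_k^{\mathrm T})^{-1/2}\mathbf H_k,\qquad k=1,2.$$

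We claim that there is $\theta\in[0,1]$ with

$$(1-\theta)\left(\rho-f_1(\mathbf B)\right)=0 \tag{8}$$

such that $\mathbf M=\theta\mathbf G_1^{\mathrm T}\mathbf G_1-\mathbf G_2^{\mathrm T}\mathbf G_2$ satisfies

$$\mathrm{Tr}\left(\mathbf M(\mathbf B'-\mathbf B)\right)\le0\qquad\text{for all }0\preceq\mathbf B'\preceq\mathbf I. \tag{9}$$

If $f_1(\mathbf B)<\rho$, then $\mathbf B$ locally maximizes $f_1-f_2$, and $\theta=1$ works. If $f_1(\mathbf B)=\rho$, let $x$ and $y$ be the derivatives of $f_1-f_2$ and $\rho-f_2$ at $\mathbf B$ in the direction $\mathbf B'-\mathbf B$. By maximality they are not both positive. As $\mathbf B'$ varies, the points $(x,y)$ therefore form a convex set that misses the open positive quadrant. A separating line gives one $\theta\in[0,1]$ with $\theta x+(1-\theta)y\le0$ on this set, which is (9).

Write $\mathbf M=\mathbf M_+-\mathbf M_-$ for the spectral decomposition into positive and negative parts, so that $\mathbf M_\pm\succeq0$. In (9), take $\mathbf B'$ to be the orthogonal projection onto the range of $\mathbf M_+$. This gives

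$$\mathrm{Tr}\left(\mathbf M_+(\mathbf I-\mathbf B)\right)+\mathrm{Tr}(\mathbf M_-\mathbf B)\le0.$$

Both terms are nonnegative, so both vanish. Since $\mathbf K\preceq\mathbf I$, we obtain

$$\mathbf M_-^{1/2}\mathbf B=0,\qquad\mathrm{Tr}\left(\mathbf M_+(\mathbf K-\mathbf B)\right)\le0. \tag{10}$$

**Step 2: Insert two auxiliary receivers.**

Define

$$\mathbf G_a=\sqrt\theta\,\mathbf G_1,\qquad\mathbf G_b=\begin{bmatrix}\mathbf G_a\\ \mathbf M_-^{1/2}\end{bmatrix}.$$

For $k\in\{1,a,b,2\}$, consider the memoryless channel

$$\overline{\mathbf Y}_k=\mathbf G_k\mathbf X+\overline{\mathbf Z}_k,\qquad\overline{\mathbf Z}_k\sim\mathcal N(0,\mathbf N_k),\qquad\mathbf N_k=\mathbf I-\mathbf G_k\mathbf B\mathbf G_k^{\mathrm T}. \tag{11}$$

The noise is chosen so that the input $\mathcal N(0,\mathbf B)$ would produce a standard Gaussian output. By the definitions and (10),

$$\mathbf N_k=(\mathbf I+\mathbf H_k\mathbf B\mathbf H_k^{\mathrm T})^{-1}\ \ (k=1,2),\qquad\mathbf N_a=\theta\mathbf N_1+(1-\theta)\mathbf I,\qquad\mathbf N_b=\begin{bmatrix}\mathbf N_a&0\\0&\mathbf I\end{bmatrix}. \tag{12}$$

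All four matrices are positive definite. For $k=1,2$ we may take $\overline{\mathbf Y}_k=\mathbf N_k^{1/2}\mathbf Y_k$, an invertible function of the original output.

We have $\mathbf G_b^{\mathrm T}\mathbf G_b-\mathbf G_2^{\mathrm T}\mathbf G_2=\mathbf M_+\succeq0$, so $\mathbf G_b\mathbf x\mapsto\mathbf G_2\mathbf x$ is a well-defined linear contraction on the range of $\mathbf G_b$. Extending it by zero on the orthogonal complement gives a matrix $\mathbf C$ with $\mathbf G_2=\mathbf C\mathbf G_b$ and $\mathbf C\mathbf C^{\mathrm T}\preceq\mathbf I$.

Let $\mathbf Z'$ and $\mathbf Z''$ be fresh standard Gaussian vectors. Comparing means and covariances in (11) shows that, conditionally on $\mathbf X$,

$$\overline{\mathbf Y}_a\overset d=\sqrt\theta\,\overline{\mathbf Y}_1+\sqrt{1-\theta}\,\mathbf Z', \tag{13}$$

$$\overline{\mathbf Y}_2\overset d=\mathbf C\overline{\mathbf Y}_b+(\mathbf I-\mathbf C\mathbf C^{\mathrm T})^{1/2}\mathbf Z''. \tag{14}$$

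Also, channel $a$ consists of the first $r_1$ coordinates of channel $b$. With arrows denoting degradation, we thus have

$$1\longrightarrow a\longleftarrow b\longrightarrow2.$$

Write $J_k(V)=\frac1nI(V;\overline{\mathbf Y}_k^n|U)$. By data processing, neither $J_k(V)$ nor

$$J_k(\mathbf X^n)-J_k(V)=\tfrac1nI(\mathbf X^n;\overline{\mathbf Y}_k^n|U,V)$$

increases along an arrow. Apply the first fact to the middle arrow and the second to the outer arrows:

$$\begin{aligned}
J_1(V)-J_2(V)&\le\left[J_1(V)-J_a(V)\right]+\left[J_b(V)-J_2(V)\right]\\
&\le\left[J_1(\mathbf X^n)-J_a(\mathbf X^n)\right]+\left[J_b(\mathbf X^n)-J_2(\mathbf X^n)\right].
\end{aligned} \tag{15}$$

**Step 3: Compare the output entropies.**

Let $d_k$ be the dimension of $\overline{\mathbf Y}_k$, and put

$$\eta_k=\frac1nh(\overline{\mathbf Y}_k^n|U)-\frac{d_k}2\log(2\pi e).$$

Then $J_k(\mathbf X^n)=\eta_k-\frac12\log|\mathbf N_k|$. By (12), $|\mathbf N_a|=|\mathbf N_b|$ and $-\frac12\log|\mathbf N_k|=f_k(\mathbf B)$ for $k=1,2$. Hence (15) reads

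$$J_1(V)-J_2(V)\le f_1(\mathbf B)-f_2(\mathbf B)+(\eta_1-\eta_a)+(\eta_b-\eta_2). \tag{16}$$

It remains to show that the two differences in parentheses are nonpositive. For the first, recall the Shannon–Stam entropy power inequality in Lieb's form. A short proof is given in [18].

**Proposition 1** ([17]). *Let $\mathbf Y$ and $\mathbf Z$ be independent random vectors in $\mathbb R^d$ with densities, finite second moments and finite entropies. For $0\le\theta\le1$,*

$$h(\sqrt\theta\,\mathbf Y+\sqrt{1-\theta}\,\mathbf Z)\ge\theta h(\mathbf Y)+(1-\theta)h(\mathbf Z).$$

Apply this to $n$ uses of (13), for each value of $U$, and average. The result is $\eta_a\ge\theta\eta_1$. Since $\eta_1=\rho-f_1(\mathbf B)$, condition (8) says that $\theta\eta_1=\eta_1$. Therefore $\eta_1-\eta_a\le0$.

For the second difference, let $nD_k$ be the divergence of the law of $\overline{\mathbf Y}_k^n$ given $U$ from the standard Gaussian law, averaged over $U$. By (11),

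$$D_k=\frac1{2n}E\|\overline{\mathbf Y}_k^n\|^2-\frac{d_k}2-\eta_k=\frac12\mathrm{Tr}\left(\mathbf G_k^{\mathrm T}\mathbf G_k(\mathbf K-\mathbf B)\right)-\eta_k.$$

The channel (14) from $\overline{\mathbf Y}_b$ to $\overline{\mathbf Y}_2$ maps a standard Gaussian vector to a standard Gaussian vector. Data processing for divergence thus gives $D_2\le D_b$. With (10), this yields

$$\eta_b-\eta_2\le\tfrac12\mathrm{Tr}\left(\mathbf M_+(\mathbf K-\mathbf B)\right)\le0.$$

So (16) implies (7). $\square$

## 4 General MIMO Gaussian Broadcast Channel

*Proof of Theorem 3 for any $\mathbf S\succeq0$.* Since $\mathbf K\preceq\mathbf S$, each $\mathbf X[m]$ lies in the range of $\mathbf S$ almost surely. Applying the pseudoinverse of $\mathbf S^{1/2}$ gives an input $\widehat{\mathbf X}[m]$ with $\mathbf X[m]=\mathbf S^{1/2}\widehat{\mathbf X}[m]$ and $\widehat{\mathbf K}\preceq\mathbf I$. Section 3, applied to this input and the channel matrices $\mathbf H_k\mathbf S^{1/2}$, provides a matrix $0\preceq\widehat{\mathbf B}\preceq\mathbf I$. The outputs are unchanged, so $\mathbf B=\mathbf S^{1/2}\widehat{\mathbf B}\mathbf S^{1/2}$ satisfies (6) and (7). $\square$

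*Proof of the converse of Theorem 1.* Take a sequence of codes achieving $(R_0,R_1)$. Fano's inequality and (3) give

$$\begin{aligned}
nR_0&\le I(W_0;\mathbf Y_k^n)+o(n),\qquad k=1,2,\\
nR_1&\le I(W_1;\mathbf Y_1^n|W_0)+o(n),\\
I(W_1;\mathbf Y_2^n|W_0)&\le I(W_1;\mathbf Y_2^n)+H(W_0|\mathbf Y_2^n)=o(n).
\end{aligned}$$

By Theorem 3 with $U=W_0$ and $V=W_1$, the inequalities (5) hold up to $o(1)$ for some $0\preceq\mathbf B_n\preceq\mathbf S$. These matrices lie in a compact set, and any limit point satisfies (5). By the same compactness, the region described in Theorem 1 is closed, so it contains $\mathcal C_s(\mathbf H_1,\mathbf H_2,\mathbf S)$. $\square$

*Proof of Corollary 2.* For the converse, repeat this argument with $\mathbf S$ equal to the matrix $\mathbf K_n$ of the $n$th code. Since $\mathrm{Tr}(\mathbf K_n)\le P$, the pairs $(\mathbf K_n,\mathbf B_n)$ again lie in a compact set. Achievability follows from Theorem 1 by taking the trace in (2). $\square$

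**Remark 1.** *The converse uses the power constraint only in expectation. The region is therefore the same whether (2) is imposed on every codeword or on average.*

## 5 Numerical Example

The following example shows both auxiliary receivers at work. Take

$$\mathbf S=\mathbf I_2,\qquad\mathbf H_1=[3\ \ 2],\qquad\mathbf H_2=[1\ \ 1],\qquad\rho=\tfrac12\log10.$$

Neither receiver is a degraded version of the other. With $\mathbf B=\mathrm{diag}(1,0)$ and $\theta=5/6$, we get $f_1(\mathbf B)=\rho$ and

$$\mathbf M=\frac1{12}\begin{bmatrix}9&6\\6&4\end{bmatrix}-\frac12\begin{bmatrix}1&1\\1&1\end{bmatrix}=\begin{bmatrix}1/4&0\\0&-1/6\end{bmatrix},$$

so (8) and (9) hold.

Receiver $a$ observes $(3X_1+2X_2)/\sqrt{12}$ in noise of variance $1/4$. Receiver $b$ also observes $X_2/\sqrt6$ in independent unit noise. Combining its two observations with $\mathbf C=[\sqrt{2/3}\ \ \sqrt{1/3}]$ gives $(X_1+X_2)/\sqrt2$ in noise of variance $1/2$, which is receiver 2.

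Steps 2 and 3 now bound the left side of (7) by $\frac n2\log5$ for every input with this value of $\rho$. The corresponding rate pair in (5) is $(R_0,R_1)=(\frac12\log\frac75,\ \frac12\log5)$.

## A Proof of the Achievability Part of Theorem 1

This is the superposition and binning argument of [1, 2], included for completeness.

Fix $\mathbf B$, taking $\mathbf B=0$ if $R_1=0$. By continuity and closure, it suffices to treat rates that are each zero or strictly below their bound in (5) evaluated at $(c\mathbf S,c\mathbf B)$, for some $0<c<1$. Fix $\epsilon>0$ and put $R'=\max\{f_2(c\mathbf B)-\epsilon,0\}$.

Draw a codebook $\mathcal B$ of independent words $\mathbf u(w_0)$ and $\mathbf g(w_1,l)$, with i.i.d. symbols of laws $\mathcal N(0,c(\mathbf S-\mathbf B))$ and $\mathcal N(0,c\mathbf B)$ respectively. The index $l$ has rate $R'$. The encoder picks $L$ uniformly and sends $\mathbf u(W_0)+\mathbf g(W_1,L)$.

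By the point-to-point random coding theorem, an i.i.d. codebook whose rate is below the mutual information has vanishing average error probability. It applies to three decoding tasks:

- Both receivers decode $W_0$, treating $\mathbf g$ as noise.
- Receiver 1 subtracts the contribution of $\mathbf u(W_0)$ and decodes $(W_1,L)$.
- Receiver 2, if given $(W_0,W_1)$, could decode $L$.

The last task and Fano's inequality give

$$\begin{aligned}
I(W_1;\mathbf Y_2^n|\mathcal B)&\le I(W_1,L;\mathbf Y_2^n|W_0,\mathcal B)-I(L;\mathbf Y_2^n|W_0,W_1,\mathcal B)\\
&\le nf_2(c\mathbf B)-nR'+o(n)\le n\epsilon+o(n).
\end{aligned}$$

Averaged over the codebook, the transmitted symbols are i.i.d. $\mathcal N(0,c\mathbf S)$. By the law of large numbers on the range of $\mathbf S$, constraint (2) fails with probability $p_n\to0$. In that event the encoder sends zero instead. This adds at most $p_n$ to the error probability. Conditioning on the indicator of the event shows that it adds at most $\log2+p_nH(W_1)=o(n)$ to the leakage.

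Finally, select a codebook for which the sum of the error probability and the normalized leakage is at most its average, and let $\epsilon\to0$ slowly with $n$. $\square$
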